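\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.5em,itemsep=2pt,topsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introproposition}[introtheorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
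\newcommand{\an}{\mathrm{an}}
\newcommand{\st}{\mathrm s}
\newcommand{\sst}{\mathrm{ss}}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\title{Classification of non-archimedean flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a semisimple group over a non-archimedean local field $F$, acting linearly on a projective variety $X$. We determine all open subsets of the Berkovich space $X^\an$ on which $H(F)$ acts properly and cocompactly. They correspond bijectively to the Zariski open subsets of $X$ that are stable under the normalizer of a maximal split torus and on which this torus acts properly with complete quotient. If $H$ is simply connected, almost simple and isotropic, the same list describes the cocompact domains of discontinuity of every uniform lattice in $H(F)$. For split groups we deduce which flag varieties contain such a domain, and we exhibit a domain in the variety of complete flags of $\SL_9$ that does not arise from the construction of van der Put and Voskuil.
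\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a non-archimedean local field, let $H$ be a connected semisimple group over $F$, and put $G=H(F)$. Let $L/F$ be a complete algebraically closed non-archimedean extension, let $V$ be an algebraic representation of $H_L$, and let $X\subset\bbP(V)$ be an irreducible closed $H_L$-stable subvariety. By a \emph{flag domain} we mean a nonempty $G$-stable open subset $\Omega$ of the Berkovich space $X^\an$ on which $G$ acts properly and cocompactly. The name comes from the case of a flag variety $X$, but we use it for every $X$. Dividing a flag domain by a torsion-free uniform lattice of $G$ produces a proper analytic space. The model example is Drinfeld's space in $\bbP^{n-1}$ \cite{Drinfeld}, whose quotients are the varieties of Mumford and Mustafin \cite{Mumford,Mustafin}.

The search for other examples was begun by van der Put and Voskuil \cite{PV}. Let $S\subset H$ be a maximal $F$-split torus and let $N$ be its normalizer. For a Zariski open subset $U\subset X$, put
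\[
\Omega(U)=\bigcap_{g\in G}gU^\an .
\]
For split $H$ and a flag variety $X$, they showed that $\Omega(U)$ is a flag domain if $U$ is the $S$-stable locus of a polarization for which every $S$-semistable point is stable. Voskuil treated non-split groups \cite{Voskuil}. Loci of this kind include the weakly admissible period domains of Rapoport and Zink \cite{RZ,DOR}. Recently Shram \cite{Shram} proved that $G$ acts cocompactly, although in general not properly, on $\Omega(U)$ whenever $U$ is the $S$-semistable locus of a polarization on any projective variety; for period domains see also Mieda \cite{Mieda}.

All these results start from a polarization, and they leave the classification problem open: what are all the flag domains in $X$? As far as we are aware, it was not known in general whether a flag domain is defined by algebraic conditions, whether there are finitely many, or whether every flag domain in a flag variety comes from a polarization. Two related problems have been studied. For algebraic group actions, Bia{\l}ynicki-Birula, Sommese and \'Swi\k{e}cicka compared complete quotients by a reductive group with complete quotients by a maximal torus, in particular for $\SL_2$ \cite{BBSo,BBSw}. For Anosov subgroups of real Lie groups, Kapovich--Leeb--Porti constructed cocompact domains in flag manifolds \cite{KLP}, and Stecker proved a converse in the Borel Anosov case \cite{Stecker}.

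We solve the classification problem. Adapting a term from \cite{BBSo}, call a nonempty $S_L$-stable Zariski open subset $U\subset X$ \emph{sectional} if the stack $[U/S_L]$ is proper over $L$. This means that $S_L$ acts properly on $U$ and that the quotient is complete.

\begin{introtheorem}[Theorem~\ref{thm:classification}]\label{thm:A}
The map $U\mapsto\Omega(U)$ is a bijection from the set of $N_L$-stable sectional subsets of $X$ onto the set of flag domains in $X^\an$. Both sets are finite, and every flag domain is connected.
\end{introtheorem}

For purposes of uniformization it is more natural to fix a lattice and ask only for invariance under it. This produces no further domains.

\begin{introtheorem}[Theorem~\ref{thm:lattices}]\label{thm:B}
Suppose that $H$ is simply connected, almost $F$-simple and isotropic, and let $\Gamma\subset G$ be a uniform lattice. The nonempty $\Gamma$-stable open subsets of $X^\an$ on which $\Gamma$ acts properly discontinuously and cocompactly are exactly the flag domains.
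\end{introtheorem}

For flag varieties of split groups we obtain the following answer. Flag domains exist only in those varieties to which the construction of \cite{PV} applies, but that construction does not yield all of them.

\begin{introtheorem}[Theorems~\ref{thm:existence} and~\ref{thm:exotic}]\label{thm:C}
Let $H$ be split and almost simple, and let $X=H_L/P_L$ for a proper parabolic subgroup $P$.
\begin{enumerate}
\item The space $X^\an$ contains a flag domain if and only if either $P$ is a Borel subgroup, or $H$ has type $A_{n-1}$ and $X$ parametrizes flags in $L^n$ of dimensions $d_1<\dots<d_k$ with $\gcd(d_1,\dots,d_k,n)=1$.
\item If $H=\SL_9$ and $P$ is a Borel subgroup, there is a flag domain that is not contained in the $S$-stable locus of any polarization of $X$.
\end{enumerate}
\end{introtheorem}

Let us describe the two halves of the proof of Theorem~\ref{thm:A}. Let $\Lambda\subset S(F)$ be the lattice of values of cocharacters at a uniformizer. We first show that every nonempty open subset of $X^\an$ on which $\Lambda$ acts properly and cocompactly is the analytification of a sectional set. Such a subset selects exactly one component of every degeneration of a generic $S$-orbit. The selection is locally constant on algebraic families of degenerations, and is therefore algebraic.

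Given a flag domain $\Omega$, we apply this to $\rho_r^{-1}(\Omega)$. Here $\rho_r(x)$ is the translate of $x$ by the Gauss point of the subgroup of radius $r$ in $S^\an$. The points $\rho_r(x)$ are fixed by an open subgroup of $S(F)$, and on such points cocompactness under $G$ implies cocompactness under $\Lambda$. Letting $r$ tend to $0$ then recovers $\Omega$.

The other half is to show that $G$ acts cocompactly on $\Omega(U)$. A sectional set need not come from a line bundle, so there is no norm to minimize along orbits. We use a cohomological argument, which gives the following statement.

\begin{introproposition}[Proposition~\ref{prop:cohomology}]\label{prop:D}
Let $U$ be an $N_L$-stable sectional set. Then $\Omega(U)$ is open, $G$ acts properly on it, and the cohomology groups of the underlying topological spaces satisfy
\[
H^*_c(G\backslash\Omega(U),\bbQ)\cong H^*(X^\an,\bbQ).
\]
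\end{introproposition}

Compactness is read off in degree zero. To prove the proposition, we attach to each point outside $\Omega(U)$ a subcomplex of the Tits building and show that it is acyclic. For period domains, acyclicity of this kind underlies the resolutions of Schneider--Stuhler \cite{SS} and Orlik \cite{Orlik}, where it reflects the convexity of the Hilbert--Mumford function. Here we deduce it from the valuative criterion for $[U/S_L]$. It follows that the cohomology of the complement of $\Omega(U)$ is built from the representations $C^\infty(G/P(F))$ with $P\neq H$, and these have no homology.

Section~\ref{sec:tori} treats split tori, and Section~\ref{sec:converse} attaches a sectional set to a flag domain. The acyclicity statement is established in Section~\ref{sec:acyclicity}. Section~\ref{sec:cocompactness} contains the proofs of Proposition~\ref{prop:D} and of Theorems~\ref{thm:A} and~\ref{thm:B}, and Section~\ref{sec:flags} that of Theorem~\ref{thm:C}.

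\section{Cocompact domains for split tori}\label{sec:tori}

\subsection{Limits along torus orbits}

We keep the notation of the introduction and often omit the subscript $L$. We may assume $S\neq1$; otherwise $G$ is compact, $X^\an$ is the only flag domain and $X$ is the only sectional set. Fix a uniformizer $\varpi$ of $F$, and put
\[
\Lambda=\{\nu(\varpi):\nu\in X_*(S)\}\subset S(F),\qquad \fa=X_*(S)_\bbR .
\]
The group $G$ acts continuously on the compact Hausdorff space $X^\an$. An action is called \emph{cocompact} if the translates of some compact set cover the space.

We use the following standard properties of analytification for separated $L$-schemes of finite type \cite[\S3.4]{Berkovich}. A scheme $Y$ is connected if and only if $Y^\an$ is connected. A morphism is proper if and only if its analytification is topologically proper. For a constructible subset $Y'\subset Y$, write $Y'^{\,\an}$ for its preimage in $Y^\an$. This preimage is dense in the analytification of the closure of $Y'$, and its formation commutes with images under morphisms.

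Let $V=\bigoplus_\chi V_\chi$ be the weight decomposition under $S$. Give $V$ and its scalar extensions the maximum norm for a basis of weight vectors. For $x\in X^\an$ with homogeneous coordinate vector $v=\sum v_\chi$, put
\[
r_\chi(x)=\|v_\chi\|/\|v\|,\qquad \Pi(x)=\conv\{\chi:r_\chi(x)>0\}\subset\fa^* .
\]
The functions $r_\chi$ are continuous. Let $p,\mu:(S\times X)^\an\to X^\an$ be the projection and the action. Define $\trop:(S\times X)^\an\to\fa$ by $\langle\chi,\trop(z)\rangle=\log|\chi(z)|$ for $\chi\in X^*(S)$. This map is proper. The group $\Lambda$ acts on $(S\times X)^\an$ through the first factor, and $\trop$ carries this action to translation by a lattice in $\fa$.

The estimate in the next lemma appears in the proof of \cite[Theorem~2.1]{Shram}.

\begin{lemma}\label{lem:dichotomy}
Let $(z_i)$ be a net in $(S\times X)^\an$ with $p(z_i)\to x$ and $\mu(z_i)\to x'$. If $(z_i)$ has a convergent subnet, then $\Pi(x)=\Pi(x')$. If it has none, then $\Pi(x)$ and $\Pi(x')$ have disjoint interiors in $\fa^*$.
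\end{lemma}
\begin{proof}
The first claim holds because $\Pi(p(z))=\Pi(\mu(z))$ for every $z$. In the second case $\trop(z_i)\to\infty$, and we may assume that its direction tends to that of a vector $u\ne0$. If $r_\chi(x)>0$ and $r_\eta(x')>0$, then
\[
\exp\langle\chi-\eta,\trop(z_i)\rangle=\frac{r_\chi(\mu(z_i))\,r_\eta(p(z_i))}{r_\chi(p(z_i))\,r_\eta(\mu(z_i))}
\]
is eventually bounded above. Hence $\langle\chi,u\rangle\le\langle\eta,u\rangle$, so a hyperplane separates the two polytopes.
\end{proof}

\begin{lemma}\label{lem:proper}
Let $O\subset X^\an$ be an open subset with $p^{-1}(O)=\mu^{-1}(O)$. Then $\Lambda$ acts properly on $O$ if and only if every net $(z_i)$ for which $p(z_i)$ and $\mu(z_i)$ converge in $O$ has a convergent subnet.
\end{lemma}
\begin{proof}
Suppose that $\Lambda$ acts properly. Write $z_i=\nu_iz_i'$ with $\nu_i\in\Lambda$ and $\trop(z_i')$ bounded. Along a subnet, $z_i'\to z'$. We have $p(z')\in O$, hence $\mu(z')\in O$. Both $\mu(z_i')$ and $\nu_i\mu(z_i')$ converge in $O$, so $\nu_i$ is constant along a further subnet. For the converse, apply the condition to nets of the form $(\nu_i,x_i)$ with $\nu_i\in\Lambda$.
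\end{proof}

\begin{proposition}\label{prop:sectional}
A nonempty $S$-stable Zariski open subset $U\subset X$ is sectional if and only if $\Lambda$ acts properly and cocompactly on $U^\an$. If $U'\subset U$ are both sectional, then $U'=U$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:proper}, $\Lambda$ acts properly on $U^\an$ exactly when $(S\times U)^\an\to(U\times U)^\an$ is topologically proper, that is, when $S$ acts properly on $U$. Assume that this holds. By \cite[Theorem~2.7]{EHKV}, there is a finite surjection $Y\to[U/S]$ from a scheme, and $Y$ is separated. The pullback $\widetilde U$ of $U$ is a Zariski locally trivial $S$-torsor over $Y$, and it is finite and surjective over $U$. Thus both maps
\[
\Lambda\backslash U^\an\longleftarrow\Lambda\backslash\widetilde U^\an\longrightarrow Y^\an
\]
are proper and surjective. Hence $\Lambda\backslash U^\an$ is compact if and only if $Y$ is proper, which holds if and only if $[U/S]$ is proper.

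For the last claim, $U'^{\,\an}$ is the $\Lambda$-orbit of a compact set, so it is closed in $U^\an$. It is also open, and $U^\an$ is connected.
\end{proof}

\subsection{Algebraicity}

The proof of the next theorem uses families of broken torus orbits, a weak form of the Chow quotient of \cite{KSZ}.

\begin{theorem}\label{thm:algebraicity}
Let $O\subset X^\an$ be a nonempty $\Lambda$-stable open subset on which $\Lambda$ acts properly and cocompactly. Then $O=U^\an$ for a sectional set $U$. The variety $X$ has only finitely many sectional subsets.
\end{theorem}
\begin{proof}
Choose a compact set $D$ with $\Lambda D=O$. For $x\in O$, the polytope $\Pi(x)$ has nonempty interior, since otherwise an infinite subgroup of $\Lambda$ would fix $x$.

\emph{Step 1: we have $p^{-1}(O)=\mu^{-1}(O)$.} For a polytope $\Pi$, let $X_\Pi\subset X$ be the locally closed subset defined by $\Pi(x)=\Pi$. We claim that $O\cap X_\Pi^\an$ is closed in $X_\Pi^\an$. Let $x_i\in O\cap X_\Pi^\an$ converge to $x\in X_\Pi^\an$, and choose $\nu_i\in\Lambda$ with $\nu_ix_i\in D$. Along a subnet, $\nu_ix_i\to x'\in D$. The polytope $\Pi(x')$ is contained in $\Pi$ and has nonempty interior. By Lemma~\ref{lem:dichotomy}, $\nu_i$ is constant along a subnet, and so $x\in O$.

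Thus $O\cap X_\Pi^\an$ is a union of connected components of $X_\Pi^\an$. For $x\in O$, the fiber $p^{-1}(x)$ is the analytification of a torus over the completed residue field of $x$. Hence $\mu(p^{-1}(x))$ is a connected subset of $X_{\Pi(x)}^\an$ containing $x$, and it lies in $O$. This gives $p^{-1}(O)\subset\mu^{-1}(O)$. The involution $(t,x)\mapsto(t^{-1},tx)$ gives the other inclusion.

Let $\Pi_X$ be the polytope of the generic point of $X$, and put $X^\circ=X_{\Pi_X}$. Since $X^{\circ,\an}$ is connected and dense, the claim also shows that $X^{\circ,\an}\subset O$.

\emph{Step 2: $O$ selects one piece of each broken orbit.} Let $Y_k\subset X^k$ be the closure of the image of
\[
S^k\times X^\circ\longrightarrow X^k,\qquad(t_1,\dots,t_k,y)\longmapsto(t_1y,\dots,t_ky).
\]
Let $\Sigma=(\Pi_1,\dots,\Pi_k)$ be a sequence of distinct polytopes, spanned by weights of $V$, whose union is $\Pi_X$. There are finitely many such sequences. Put $Y_\Sigma=Y_k\cap\prod_jX_{\Pi_j}$. We claim that exactly one of the coordinates $x_1,\dots,x_k\in X^\an$ of any point of $Y_\Sigma^\an$ lies in $O$.

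Such a point is the limit of the images of a net $(t_{i,1},\dots,t_{i,k},y_i)$ in $(S^k\times X^\circ)^\an$. If $x_j,x_l\in O$, apply Lemmas~\ref{lem:proper} and~\ref{lem:dichotomy} to the net $(t_{i,l}t_{i,j}^{-1},t_{i,j}y_i)$. They give $\Pi_j=\Pi_l$, so $j=l$.

To find a coordinate in $O$, note that $y_i\in O$. We may therefore assume that $\nu_iy_i\to x'\in D$ for some $\nu_i\in\Lambda$. The interior of $\Pi(x')$ meets the interior of some $\Pi_j$. By Lemma~\ref{lem:dichotomy}, the net $(t_{i,j}\nu_i^{-1},\nu_iy_i)$ has a cluster point $z$, and $p(z)=x'$, $\mu(z)=x_j$. Step~1 gives $x_j\in O$, proving the claim.

The open sets $\pr_j^{-1}(O)$ thus partition $Y_\Sigma^\an$. In particular, $Y_\Sigma^\an\cap\pr_1^{-1}(O)$ is the analytification of a union $Y_\Sigma'$ of connected components of $Y_\Sigma$.

\emph{Step 3: every $x\in O$ lies in $\pr_1(Y_\Sigma^\an)$ for some $\Sigma$.} Choose a net $y_i\to x$ in $X^{\circ,\an}$. The heights $\log r_\chi(y_i)$ define a regular subdivision of $\Pi_X$. Each cell is the convex hull of the weights at which $\langle\chi,u\rangle+\log r_\chi(y_i)$ is maximal, for some $u\in\fa$. Approximating $u$ by a lattice point, we find $\nu\in\Lambda$ such that $r_\chi(\nu y_i)\ge c$ for these weights, where $c>0$ depends only on $V$ and $\Lambda$.

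Pass to a subnet on which the subdivision is constant, say with $m$ cells, and let $\nu_{i,1},\dots,\nu_{i,m}$ be the resulting elements of $\Lambda$. The net $(y_i,\nu_{i,1}y_i,\dots,\nu_{i,m}y_i)$ has a cluster point in $Y_{m+1}^\an$. Its first coordinate is $x$, and the polytopes of its coordinates cover $\Pi_X$. Deleting each coordinate whose polytope has occurred earlier gives the required point.

\emph{Step 4: conclusion.} Steps~2 and~3 show that $O=U^\an$ for the constructible set $U=\bigcup_\Sigma\pr_1(Y_\Sigma')$. There are finitely many possibilities for this set. As $(X\setminus U)^\an$ is closed, $X\setminus U$ is Zariski closed. Step~1 shows that $U$ is $S$-stable, and Proposition~\ref{prop:sectional} shows that it is sectional.
\end{proof}

\section{From flag domains to sectional sets}\label{sec:converse}

Let $M$ be the centralizer of $S$ in $H$, and fix a minimal $F$-parabolic subgroup $B\supset M$. The quotient $M(F)/\Lambda$ is compact. Fix a compact subset $K_0\subset G$ with $G=K_0B(F)$. As in \cite{Shram}, the Cartan decomposition lets us pass from $\Lambda$ to $G$.

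\begin{lemma}\label{lem:cartan}
If $U$ is sectional and $D\subset\Omega(U)$ is compact, then $\{g\in G:gD\cap D\ne\varnothing\}$ is compact.
\end{lemma}
\begin{proof}
Write $G=K_1\Lambda K_2$ with $K_1,K_2$ compact \cite[\S3.3]{Tits}. If $g=k_1\nu k_2$ belongs to the set in question, then $\nu K_2D$ meets $K_1^{-1}D$. Both $K_2D$ and $K_1^{-1}D$ are compact subsets of $U^\an$, so there are finitely many possibilities for $\nu$. The set is therefore bounded, and it is closed by continuity of the action.
\end{proof}

We next recall Berkovich's homotopy for torus actions \cite[Chapter~6]{Berkovich}. For $0\le r<1$, let $S_r\subset S_L^\an$ be the subgroup defined by $|\chi-1|\le r$ for all $\chi\in X^*(S)$. In coordinates $T=(T_1,\dots,T_d)$ on $S$, it is the polydisc of radius $r$ around $1$. For $x\in X^\an$, let $s_r(x)\in p^{-1}(x)$ be the maximal point of this polydisc over the completed residue field of $x$. It is given by
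\[
\Bigl|\sum_m f_m\,(T-1)^m\Bigr|=\max_m|f_m(x)|\,r^{|m|}
\]
for functions $f_m$ regular near $x$. Put $\rho_r(x)=\mu(s_r(x))$.

The formula shows that $\rho_r(x)$ is continuous in $(r,x)$ and that $\rho_0$ is the identity. The maximal point of $S_r$ is preserved by conjugation by $N(L)$ and by translation by $S_r(L)$. For $r'\le r$, it is the image of the maximal point of $S_{r'}\times S_r$ under multiplication. Consequently $\rho_r$ commutes with $N(L)$, its image is fixed pointwise by $S_r(L)$, and $\rho_{r'}\circ\rho_r=\rho_r$ for $r'\le r$. Finally,
\begin{equation}\label{eq:rho}
\rho_r^{-1}(U^\an)=U^\an\quad\text{for every $S$-stable Zariski open }U\subset X.
\end{equation}

\begin{proposition}\label{prop:converse}
Let $\Omega$ be a flag domain. There is an $N$-stable sectional set $U$ with $\rho_r^{-1}(\Omega)=U^\an$ for all $0<r<1$. One has $\Omega=\Omega(U)$, and $\Omega$ is connected.
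\end{proposition}
\begin{proof}
Choose a compact set $D$ with $GD=\Omega$, and let $K$ be the compact set $\{g\in G:gD\cap D\neq\varnothing\}$. For $0<r<1$, the set $O_r=\rho_r^{-1}(\Omega)$ is open and $N(F)$-stable. The group $\Lambda$ acts properly on it, because it acts properly on $\Omega$.

We show that this action is cocompact. Choose $a\in S(F)\cap S_r(L)$ with $\alpha(a)\ne1$ for every root $\alpha$ of $S$ in $H$. Let $x\in O_r$, and write $\rho_r(x)=gy$ with $g\in G$ and $y\in D$. Since $a$ fixes $\rho_r(x)$, we have $g^{-1}ag\in K$. Write $g^{-1}=kum$ with $k\in K_0$, $u\in R_u(B)(F)$ and $m\in M(F)$. Then
\[
uau^{-1}\in K_0^{-1}KK_0 .
\]
By the choice of $a$, the map $u\mapsto uau^{-1}a^{-1}$ is an automorphism of the variety $R_u(B)$ \cite[9.3]{Borel}. So $u$ lies in a compact set independent of $x$. Since $M(F)/\Lambda$ is compact, $g\in\Lambda K'$ for a compact set $K'\subset G$ independent of $x$. Therefore $O_r=\Lambda\,\rho_r^{-1}(K'D)$. The set $\rho_r^{-1}(K'D)$ is closed in $X^\an$, hence compact.

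By Theorem~\ref{thm:algebraicity}, each $O_r$ is either empty or the analytification of a sectional set. For $0<r'\le r$, equation~\eqref{eq:rho} gives $O_r=\rho_r^{-1}(O_{r'})=O_{r'}$. Every $x\in\Omega$ lies in $O_r$ for small $r$, as $\Omega$ is open. Hence all $O_r$ equal $U^\an$ for one sectional set $U$, and $\Omega\subset U^\an$. The set $U$ is stable under $N(F)$, which is Zariski dense in $N$, so it is $N$-stable. Since $\Omega$ is $G$-stable, we get $\Omega\subset\Omega(U)$.

Conversely, let $x\in\Omega(U)$. Then $\rho_r(x)\in\Omega$ for $0<r<1$, so the compact set $E=\{\rho_r(x):0\le r\le1/2\}$ lies in $\Omega(U)$. Apply Lemma~\ref{lem:cartan} to $D\cup E$. It gives a compact set $K''\subset G$ with $\rho_r(x)\in K''D$ for $0<r\le1/2$. Letting $r\to0$ yields $x\in K''D\subset\Omega$.

The same path joins any $x\in\Omega$, inside $\Omega$, to the connected subset $\rho_{1/2}(U^\an)$ of $\Omega$. So $\Omega$ is connected.
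\end{proof}

\section{Acyclicity of destabilizing complexes}\label{sec:acyclicity}

In this section $U$ is an $N$-stable sectional set and $Z=X\setminus U$.

\subsection{Limits of arcs}

Let $y\in X(L((t)))$ and $\lambda\in\fa_\bbQ:=X_*(S)_\bbQ$. Write $\lambda=\nu/e$ with $\nu\in X_*(S)$ and $e>0$, and put
\[
y_\lambda=\lim_{s\to0}\nu(s)\,y(s^e)\in X(L).
\]
In homogeneous coordinates, $y_\lambda$ is the sum of the leading coefficients of those weight components $y_\chi$ for which $\operatorname{ord}_t(y_\chi)+\langle\chi,\lambda\rangle$ is minimal. The valuative criterion for $[U/S]$ says that for $y\in U(L((t)))$ there is exactly one $\lambda\in\fa_\bbQ$ with $y_\lambda\in U$. We call it the \emph{position} of $y$. Conversely, if $y_\lambda\in U$ for some $\lambda$, then $y\in U(L((t)))$.

Let $P_\lambda$ be the parabolic subgroup of those $g$ for which $\ell_\lambda(g)=\lim_{s\to0}\nu(s)g\nu(s)^{-1}$ exists. Then
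\begin{equation}\label{eq:parabolic}
(gy)_\lambda=\ell_\lambda(g)\,y_\lambda\qquad(g\in P_\lambda(L)).
\end{equation}
If $n\in N(L)$ has image $w$ in the Weyl group $W=N/M$ and $y$ has position $\lambda$, then $ny$ has position $w\lambda$.

From now on, ``root'' means a non-divisible root of $S$ in $H$, and $R_\alpha$ is the corresponding root group. A \emph{cone} is an intersection $C\subset\fa$ of half-spaces $\{\alpha\ge0\}$. We allow $C=\fa$, and $\{0\}$ is a cone because $H$ is semisimple. A \emph{face} is a closed face of a Weyl chamber. For a cone $C$, let $H_C$ be the connected subgroup generated by $M$ and the $R_\alpha$ with $\alpha|_C\ge0$, and put
\[
Z_C=\{x\in X:H_C\,x\subset Z\}.
\]
This is a closed $H_C$-stable subset which increases with $C$, and $Z_\fa=Z$. We have $H_C\subset P_\lambda$ for $\lambda\in C$. If $\sigma$ is the smallest face containing $\lambda$, then $H_\sigma=P_\lambda$.

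\begin{lemma}\label{lem:generic-position}
Let $y\in U(L((t)))$ and let $C$ be a cone. For all $g$ in a dense open subset of $H_C(L)$, the arc $gy$ has one and the same position $\lambda_C$. Moreover, $\lambda_C\in C$.
\end{lemma}
\begin{proof}
On a dense open subset of $H_C(L)$, the arc $gy$ lies in $U(L((t)))$ and the orders of its weight components are constant. On this subset, $(gy)_\lambda$ is a morphism in $g$ for every $\lambda$. So having position $\lambda$ is an open condition there, and the first claim follows.

Write $\lambda=\lambda_C$, and suppose that $\alpha(\lambda)<0$ for a root with $\alpha|_C\ge0$. Let $n_\alpha\in N(F)$ represent the reflection $s_\alpha$. The set $R_{-\alpha}Mn_\alpha R_{-\alpha}$ is open in the group generated by $M$ and $R_{\pm\alpha}$. By the Bruhat decomposition, it contains $R_\alpha(F)\setminus\{1\}$. We can therefore choose $g\in H_C(L)$ and $u\in R_\alpha(L)$ such that $gy$ and $ugy$ both have position $\lambda$ and
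\[
u=u'nu'',\qquad u',u''\in R_{-\alpha}(L),\quad n\in M(L)n_\alpha .
\]
We have $\ell_\lambda(u')=\ell_\lambda(u'')=1$. By \eqref{eq:parabolic}, the arcs $u''gy$ and $u'^{-1}ugy=nu''gy$ both have position $\lambda$. Hence $s_\alpha\lambda=\lambda$, which contradicts $\alpha(\lambda)<0$.
\end{proof}

\begin{proposition}\label{prop:cones}
Let $C$ be a cone.
\begin{enumerate}
\item The set $Z_C$ is the union of the $Z_\sigma$ over the nonzero faces $\sigma\subset C$.
\item Let $\alpha$ be a root, and put $C^\pm=C\cap\{\pm\alpha\ge0\}$ and $C^0=C^+\cap C^-$. Then $Z_{C^+}\cap Z_{C^-}=Z_{C^0}$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both parts the inclusion $\supset$ is clear, and the other inclusion can be checked on $L$-points. Given $x\in X(L)$, choose $y\in X(L[[t]])$ with special point $x$ and generic point in $U$.

(i) Let $x\in Z_C$ and $\lambda=\lambda_C$. Since $(gy)_0=gx\notin U$ for $g\in H_C(L)$, we have $\lambda\ne0$. Let $\sigma\subset C$ be the smallest face containing $\lambda$. By \eqref{eq:parabolic}, the set of $g\in P_\lambda(L)$ for which $gy$ has position $\lambda$ is open, and it is nonempty because it meets $H_C(L)$. For these $g$, uniqueness of the position gives $gx\in Z$. As $Z$ is closed, $P_\lambda x\subset Z$, that is, $x\in Z_\sigma$.

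(ii) Let $x\in Z_{C^+}\cap Z_{C^-}$ and $\lambda^\pm=\lambda_{C^\pm}$. If $\alpha$ vanishes on $\lambda^+$ or on $\lambda^-$, the proof of (i) gives $x\in Z_\sigma$ for a face $\sigma\subset C^0$, and we are done. So suppose that $\alpha(\lambda^+)>0>\alpha(\lambda^-)$.

The cones $C$ and $C^+$ coincide near $\lambda^+$. By convexity, a root that vanishes at $\lambda^+$ is nonnegative on $C^+$ if and only if it is nonnegative on $C$. Therefore
\[
\ell_{\lambda^+}(H_C)=\ell_{\lambda^+}(H_{C^+}).
\]
By \eqref{eq:parabolic}, the arc $gy$ has position $\lambda^+$ for general $g\in H_C(L)$, so $\lambda_C=\lambda^+$. In the same way $\lambda_C=\lambda^-$, a contradiction.
\end{proof}

\subsection{Subcomplexes of the Tits building}

Let $A$ be the Coxeter complex, realized as the unit sphere of $\fa$. An open simplex of its barycentric subdivision corresponds to a chain $\tau_0\subsetneq\dots\subsetneq\tau_m$ of nonzero faces. For a point $v$ of this simplex, put $\tau(v)=\tau_0$.

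Let $\sigma_0$ be the chamber with $H_{\sigma_0}=B$, and put $A_0=A\cap\sigma_0$. Let $\cT\supset A$ be the Tits building of $H$ over $F$. We give it the compact Hausdorff topology of \cite{BS}, which is the quotient topology from $G/B(F)\times A_0$. Define
\[
\widetilde\cZ=\{(gx,gv):g\in G,\ v\in A_0,\ x\in Z_{\tau(v)}^\an\}\subset X^\an\times\cT .
\]
If $e\subset A_0$ is the open simplex given by $\tau_0\subsetneq\dots\subsetneq\tau_m$, the part of $\widetilde\cZ$ lying over $Ge$ is
\begin{equation}\label{eq:strata}
\bigl(G\times^{H_{\tau_m}(F)}Z_{\tau_0}^\an\bigr)\times e .
\end{equation}
For $v\in\overline e$ we have $\tau(v)\supset\tau_0$. So $\widetilde\cZ$ is the union of the images of the finitely many compact spaces $K_0\times Z_{\tau_0}^\an\times\overline e$, and it is compact. By Proposition~\ref{prop:cones}(i) for $C=\fa$, its image in $X^\an$ is
\[
\cZ:=G\cdot Z^\an=X^\an\setminus\Omega(U).
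\]

For $x\in X^\an$, let $\cT_x\subset\cT$ be the fiber of $\widetilde\cZ$ over $x$. For a cone $C$, write $\cT_x(C)=\cT_x\cap A\cap C$. This is the order complex of the poset of nonzero faces $\sigma\subset C$ with $x\in Z_\sigma^\an$.

\begin{corollary}\label{cor:contractible}
The complex $\cT_x(C)$ is contractible if $x\in Z_C^\an$, and empty otherwise.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:cones}(i), it is nonempty exactly when $x\in Z_C^\an$. Assume this, and argue by induction on the number of faces in $C$. If $C$ is a face, the poset has a largest element. Otherwise some root takes both signs on $C$, and
\[
\cT_x(C)=\cT_x(C^+)\cup\cT_x(C^-),\qquad\cT_x(C^+)\cap\cT_x(C^-)=\cT_x(C^0).
\]
If one of $\cT_x(C^\pm)$ is empty, the induction hypothesis applies to the other. If neither is empty, Proposition~\ref{prop:cones}(ii) shows that $\cT_x(C^0)$ is nonempty. All three complexes are then contractible, and hence so is $\cT_x(C)$.
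\end{proof}

From now on, cohomology means sheaf cohomology of topological spaces with coefficients in $\bbQ$.

\begin{proposition}\label{prop:acyclic}
For every $x\in\cZ$, the compact space $\cT_x$ has the cohomology of a point.
\end{proposition}
\begin{proof}
After translating by $G$, we may assume that $x\in Z_{\sigma_0}^\an$. This condition is preserved by $B(F)$. List the elements $w_1=1,w_2,\dots$ of $W$ in order of nondecreasing length, and put $\cT^i=\bigcup_{j\le i}B(F)w_jA_0$. These subsets are closed in $\cT$, and $\cT_x\cap\cT^1=\cT_x(\sigma_0)$ is contractible. It suffices to show that $\cT_x\cap(\cT^i\setminus\cT^{i-1})$ has vanishing compactly supported cohomology for $i>1$.

Put $w=w_i$. Among the chambers containing a given point of $\cT$, exactly one is closest to $A_0$. Hence every point of $\cT^i\setminus\cT^{i-1}$ lies in exactly one chamber of $\cT^i$. The proper surjection
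\[
\Bigl(\bigcup_{j\le i}B(F)w_jB(F)/B(F)\Bigr)\times A_0\longrightarrow\cT^i
\]
is therefore a homeomorphism over $\cT^i\setminus\cT^{i-1}$. We obtain a continuous map
\[
\cT_x\cap(\cT^i\setminus\cT^{i-1})\longrightarrow B(F)wB(F)/B(F).
\]
By the Leray spectral sequence with compact supports, it is enough to show that its fibers have no compactly supported cohomology. Translating by $B(F)$, we only need to consider the fiber $\cT_x\cap(wA_0\setminus\cT^{i-1})$.

For $w'\in W$, let $C_{w'}$ be the smallest cone containing $\sigma_0$ and $w'\sigma_0$. It is the union of the chambers on minimal galleries from $\sigma_0$ to $w'\sigma_0$ \cite[\S3.6]{AB}. Our fiber therefore equals
\[
\cT_x(C_w)\setminus\bigcup_s\cT_x(C_{ws}),
\]
where $s$ runs over the nonempty set of simple reflections for which $ws$ is shorter than $w$. The cone $C_w$ and all intersections of the cones $C_{ws}$ contain $\sigma_0$, so their complexes are contractible by Corollary~\ref{cor:contractible}. By Mayer--Vietoris, $\bigcup_s\cT_x(C_{ws})$ has the cohomology of a point. Its complement in $\cT_x(C_w)$ thus has no compactly supported cohomology.
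\end{proof}

\section{Cocompactness and the classification}\label{sec:cocompactness}

\subsection{Smooth homology of $G$-spaces}

Let $\mathscr C_\bullet$ be the rational cellular chain complex of the Bruhat--Tits building of $G$. It is a bounded projective resolution of $\bbQ$ in the category of smooth $\bbQ$-representations of $G$. Each term is a finite sum of compact inductions of sign characters of compact open subgroups. Hence $\mathscr C_i\otimes_GE$ is a finite sum of functorial direct summands of the smooth representation $E$. We write $H_*(G,E)$ for the homology of $\mathscr C_\bullet\otimes_GE$. The following facts are standard; compare \cite[Chapter~X]{BW}.

\begin{lemma}\label{lem:homology}
One has $H_i(G,\bbQ)=0$ for $i>0$. If $P\ne H$ is an $F$-parabolic subgroup, then $H_i(G,C^\infty(G/P(F)))=0$ for all $i$.
\end{lemma}
\begin{proof}
The groups $H_i(G,\bbQ)$ are the homology groups of the quotient of the building by $G$. This is the quotient of a closed alcove by a finite group, which proves the first claim.

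The contragredient of $C^\infty(G/P(F))$ is the unnormalized induction $\Ind_P^G\delta_P$ of the modulus character. By Frobenius reciprocity, the dual of $H_i(G,C^\infty(G/P(F)))$ is
\[
\Ext^i_G(\bbQ,\Ind_P^G\delta_P)=\Ext^i_{M_P(F)}(\bbQ,\delta_P),
\]
where $M_P$ is a Levi subgroup of $P$. This vanishes because $\delta_P$ is nontrivial on the center of $M_P(F)$.
\end{proof}

Let $Y$ be a locally compact Hausdorff space with a continuous action of $G$. For a compact open subgroup $K$, let $\mathscr A^\bullet_K$ be the Alexander--Spanier resolution of the constant sheaf $\bbQ$ on $K\backslash Y$ \cite{Godement}. It consists of c-soft sheaves and is functorial in the space. Put
\[
\mathscr K(Y)=\varinjlim_K\Gamma_c(K\backslash Y,\mathscr A_K^\bullet),\qquad\fh^n(Y)=H^n\bigl(\mathscr C_\bullet\otimes_G\mathscr K(Y)\bigr).
\]
Here $\mathscr K(Y)$ is a complex of smooth representations. By continuity of cohomology, it computes $H_c^*(Y)$. There is thus a convergent spectral sequence
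\begin{equation}\label{eq:spectral}
H_i(G,H_c^j(Y))\Longrightarrow\fh^{j-i}(Y).
\end{equation}
The construction is contravariant for proper equivariant maps. A closed $G$-stable subset $Y'\subset Y$ gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\longrightarrow\fh^n(Y\setminus Y')\longrightarrow\fh^n(Y)\longrightarrow\fh^n(Y')\longrightarrow\cdots .
\end{equation}

\begin{lemma}\label{lem:quotient}
If $G$ acts properly on $Y$, then $\fh^n(Y)\cong H_c^n(G\backslash Y)$.
\end{lemma}
\begin{proof}
The maps $\pi_K:K\backslash Y\to G\backslash Y$ have discrete fibers, so the functors $\pi_{K!}$ are exact. Hence $\mathscr S^\bullet=\varinjlim\pi_{K!}\mathscr A_K^\bullet$ is a c-soft resolution of $\mathscr S=\varinjlim\pi_{K!}\bbQ$, and $\Gamma_c(G\backslash Y,\mathscr S^\bullet)=\mathscr K(Y)$. The functors $\mathscr C_i\otimes_G-$ preserve c-softness and commute with stalks and with $\Gamma_c$. Therefore $\fh^*(Y)$ is the compactly supported hypercohomology of $\mathscr C_\bullet\otimes_G\mathscr S$.

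The stalk of $\mathscr S$ at the orbit of $y$ is $C_c^\infty(G/G_y)$. Since $G_y$ is compact, this representation has homology $\bbQ$, concentrated in degree zero. Fix a rational Haar measure on the unimodular group $G$. Integration, $f\mapsto\bigl(y\mapsto\int_Gf(gy)\,dg\bigr)$, then defines a quasi-isomorphism from $\mathscr C_\bullet\otimes_G\mathscr S$ to the constant sheaf $\bbQ$.
\end{proof}

\begin{lemma}\label{lem:trivial-action}
Let $P\subset H$ be an $F$-parabolic subgroup, possibly equal to $H$, and let $Y\subset X$ be a closed $P$-stable subset. Then $P(L)$ acts trivially on $H^*(Y^\an)$.
\end{lemma}
\begin{proof}
The group $P(L)$ is generated by elements $f(c)$, where $f$ is a homomorphism from $\Ga$ or $\Gm$ to $P_L$. Choose a closed disc or annulus $E$ containing $c$ and the neutral element. The projection $E\times_LY^\an\to Y^\an$ is a map of compact spaces with contractible fibers, so it induces an isomorphism in cohomology. Its sections at $c$ and at the neutral element therefore induce the same map in cohomology. Composing them with the action shows that $f(c)$ acts trivially.
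\end{proof}

\subsection{Cocompactness of $\Omega(U)$}

\begin{proposition}\label{prop:cohomology}
Let $U$ be an $N$-stable sectional set. Then $\Omega(U)$ is open, $G$ acts properly on it, and $H_c^*(G\backslash\Omega(U))\cong H^*(X^\an)$.
\end{proposition}
\begin{proof}
The complement $\cZ$ of $\Omega(U)$ is the image of the compact space $\widetilde\cZ$, so $\Omega(U)$ is open. The action is proper by Lemma~\ref{lem:cartan}.

Consider a stratum \eqref{eq:strata} of $\widetilde\cZ$, and put $P=H_{\tau_m}\ne H$. By Lemma~\ref{lem:trivial-action}, its compactly supported cohomology is $C^\infty(G/P(F))\otimes H^{*-m}(Z_{\tau_0}^\an)$, with trivial action on the second factor. By Lemma~\ref{lem:homology} and \eqref{eq:spectral}, the groups $\fh^*$ of the stratum vanish. Using \eqref{eq:les}, we get $\fh^*(\widetilde\cZ)=0$.

By Proposition~\ref{prop:acyclic} and proper base change, the map $\widetilde\cZ\to\cZ$ induces an isomorphism in cohomology. Hence $\fh^*(\cZ)=0$. Lemma~\ref{lem:quotient} and \eqref{eq:les} now give
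\[
H_c^*(G\backslash\Omega(U))\cong\fh^*(\Omega(U))\cong\fh^*(X^\an).
\]
Finally, $G$ acts trivially on $H^*(X^\an)$. So Lemma~\ref{lem:homology} and \eqref{eq:spectral} give $\fh^*(X^\an)\cong H^*(X^\an)$.
\end{proof}

\begin{theorem}\label{thm:classification}
The map $U\mapsto\Omega(U)$ is a bijection from the set of $N$-stable sectional sets onto the set of flag domains. Its inverse is given by $U^\an=\rho_r^{-1}(\Omega)$ for any $0<r<1$. Both sets are finite, and every flag domain is connected.
\end{theorem}
\begin{proof}
Let $U$ be an $N$-stable sectional set. By Proposition~\ref{prop:cohomology}, $H_c^0(G\backslash\Omega(U))\ne0$. So $G\backslash\Omega(U)$ has a nonempty compact open subset, and its preimage $\Omega'\subset\Omega(U)$ is a flag domain. By Proposition~\ref{prop:converse}, $\Omega'=\Omega(U')$ for a sectional set $U'$ with
\[
U'^{\,\an}=\rho_r^{-1}(\Omega')\subset\rho_r^{-1}(U^\an)=U^\an .
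\]
Proposition~\ref{prop:sectional} gives $U'=U$. Thus $\Omega(U)=\Omega'$ is a flag domain, and it determines $U$ by the stated formula. Surjectivity and connectedness follow from Proposition~\ref{prop:converse}, and finiteness from Theorem~\ref{thm:algebraicity}.
\end{proof}

For example, let $H=\SL_n$ act on $X=\bbP^{n-1}$. The open torus orbit is the only sectional set, so Drinfeld's space is the only flag domain.

\subsection{Uniform lattices}

\begin{theorem}\label{thm:lattices}
Suppose that $H$ is simply connected, almost $F$-simple and isotropic, and let $\Gamma\subset G$ be a uniform lattice. A nonempty $\Gamma$-stable open subset $\Omega\subset X^\an$ is a flag domain if and only if $\Gamma$ acts properly discontinuously and cocompactly on it.
\end{theorem}
\begin{proof}
The condition is clearly necessary. Assume that it holds. By the Howe--Moore theorem \cite{HM}, the action of $G$ on $\Gamma\backslash G$ is mixing. Hence, for every compact open subgroup $K\subset G$, the double coset $KgK$ meets $\Gamma$ for all $g$ outside a compact set.

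Let $D\subset\Omega$ be compact, and choose $K$ with $KD\subset\Omega$. If $gD$ meets $D$ and $\gamma\in\Gamma\cap KgK$, then $\gamma KD$ meets $KD$. There are only finitely many such $\gamma$, so the set $\{g\in G:gD\cap D\ne\varnothing\}$ is bounded.

Every compact subset of the open set $G\Omega$ is covered by finitely many translates of a compact subset of $\Omega$. Thus $G$ acts properly on $G\Omega$. It also acts cocompactly, so $G\Omega$ is a flag domain, and it is connected by Theorem~\ref{thm:classification}. The subset $\Omega$ is open in $G\Omega$. It is also closed, being the $\Gamma$-orbit of a compact set. Hence $\Omega=G\Omega$.
\end{proof}

\section{Flag varieties of split groups}\label{sec:flags}

In this section $H$ is split and almost simple, so $S$ is a maximal torus. Stability always refers to $S$. If all semistable points of a polarization are stable, then the stable locus is an $N$-stable sectional set by geometric invariant theory \cite{GIT}.

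\subsection{Existence of flag domains}

\begin{lemma}\label{lem:obstruction}
Let $C\subset\fa$ be a nonzero intersection of root hyperplanes. Suppose that $x\in X(L)$ is fixed by $S$ and by an element $n\in N(F)$ which preserves $C$ and fixes no nonzero vector of $C$. Then $X^\an$ contains no flag domain.
\end{lemma}
\begin{proof}
Suppose that there is a flag domain, and let $U$ be its sectional set. The group $H_C$ centralizes the subtorus of $S$ corresponding to $C$. So this subtorus fixes every point of $H_Cx$. Since points of $U$ have finite stabilizers in $S$, we get $x\in Z_C$. By Corollary~\ref{cor:contractible}, $\cT_x(C)$ is a contractible finite complex. The element $n$ acts on it without fixed points, which contradicts the Lefschetz fixed point theorem.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $X=H_L/P_L$ with $B\subset P\ne H$. Then $X^\an$ contains a flag domain if and only if either $P=B$, or $H$ has type $A_{n-1}$ and $X$ parametrizes flags in $L^n$ of dimensions $d_1<\dots<d_k$ with $\gcd(d_1,\dots,d_k,n)=1$.
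\end{theorem}
\begin{proof}
Existence in these cases goes back to \cite{PV}, and we recall the reason. For the polarization with weight $\chi$, the polytopes $\Pi(x)$ have vertices in $W\chi$ and edges parallel to roots \cite{GS}. So a semistable point can fail to be stable only if some $w\chi$ lies in a hyperplane spanned by roots. If $P=B$, a general ample $\chi$ avoids this. In type $A_{n-1}$, let $n_1,\dots,n_{k+1}$ be the dimensions of the graded pieces of the flags. The weights attached to $X$ are the tuples $(a_i)$ with $\sum n_ia_i=0$. The conditions to be avoided are $\sum m_ia_i=0$, where $0\le m_i\le n_i$ are integers and $0<\sum m_i<n$. If the $n_i$ are coprime, no such $(m_i)$ is proportional to $(n_i)$, and a general ample weight again works.

Suppose next that $H$ is not of type $A$ and that $P\ne B$. Choose a root $\alpha$ of the standard Levi subgroup of $P$. In an irreducible root system not of type $A$, the roots orthogonal to any given root span a hyperplane, as one checks type by type. So $C=\bbR\alpha^\vee$ is an intersection of root hyperplanes. Lemma~\ref{lem:obstruction} applies to the base point of $X$ and a representative of $s_\alpha$.

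Finally, let $H$ be of type $A_{n-1}$ with $d=\gcd(d_1,\dots,d_k,n)>1$. Write $L^n=L^{n/d}\otimes L^d$, and let $x\in X(L)$ be the tensor product of a coordinate flag of $L^{n/d}$ with $L^d$. Let $C$ be spanned by the cocharacters that are scalar on each of the $d$ copies of $L^{n/d}$. The cyclic permutation of these copies fixes $x$ and fixes no nonzero vector of $C$. Lemma~\ref{lem:obstruction} applies again.
\end{proof}

\subsection{A flag domain without a polarization}

We cross four linearly dependent walls in the space of polarizations, in directions that no single polarization can realize.

\begin{theorem}\label{thm:exotic}
Let $H=\SL_9$ and let $X$ be the variety of complete flags in $L^9$. There is a flag domain in $X^\an$ that is not contained in the stable locus of any polarization.
\end{theorem}
\begin{proof}
Let $S$ be the diagonal torus. A rational polarization is a tuple $b=(b_1>\dots>b_9)$ with sum zero. For $J\subset\{1,\dots,9\}$, put $b(J)=\sum_{j\in J}b_j$. For a flag $x=(V_j)$ and a nonempty proper subset $I\subset\{1,\dots,9\}$, put
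\[
J(x,I)=\{j:V_j\cap L^I\ne V_{j-1}\cap L^I\}.
\]
By the Hilbert--Mumford criterion, $x$ lies in $X^\sst(b)$ if and only if $b(J(x,I))\le0$ for all $I$. It lies in $X^\st(b)$ if and only if all these inequalities are strict.

Take
\[
a=(100,\,30,\,20,\,10,\,3,\,2,\,1,\,-33,\,-133).
\]
The nonempty proper subsets $J$ with $a(J)=0$ are
\[
J_1=\{2,5,8\},\quad J_2=\{3,4,6,7,8\},\quad J_3=\{1,3,4,5,9\},\quad J_4=\{1,2,6,7,9\}
\]
and their complements. Every index belongs to exactly two of the $J_i$, so
\begin{equation}\label{eq:relation}
b(J_1)+b(J_2)+b(J_3)+b(J_4)=0\quad\text{for every polarization }b.
\end{equation}

Let $\pi:X^\sst(a)\to Q$ be the projective quotient by $S$. None of the eight subsets contains another. Consequently, a strictly semistable flag has a Jordan--H\"older filtration by coordinate subspaces of length exactly two. The jump sets of its two factors form one of the pairs $\{J_i,J_i^c\}$, and this pair depends only on the image of the flag in $Q$. The image of the strictly semistable locus is thus a disjoint union $Q_1\sqcup\dots\sqcup Q_4$.

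The set $Q_i$ is the image of the closed set of semistable flags which, for some $I$, split along $L^I\oplus L^{I^c}$ and satisfy $J(x,I)=J_i$. So $Q_i$ is closed. It is nonempty, since such a direct sum of two general flags is semistable.

Define
\[
U=\{x\in X^\sst(a):J(x,I)\notin\{J_1^c,J_2^c,J_3^c,J_4^c\}\text{ for all }I\}.
\]
This set is $N$-stable. For each $i$, choose a polarization $a^i$ close to $a$ with $a^i(J_i)<0$ and with $a^i(J)\ne0$ for all nonempty proper $J$. Then $X^\st(a^i)=X^\sst(a^i)\subset X^\sst(a)$, and $[X^\st(a^i)/S]\to Q$ is proper and surjective. Over the open subset $Q\setminus\bigcup_{j\ne i}Q_j$, the set $U$ coincides with $X^\st(a^i)$. These four open subsets cover $Q$. Hence $U$ is open, and $[U/S]\to Q$ is proper and surjective. In particular $U$ is sectional, and $\Omega(U)$ is a flag domain by Theorem~\ref{thm:classification}.

Suppose that $\Omega(U)\subset X^\st(b)^\an$ for some polarization $b$. Taking preimages under $\rho_r$ gives $U\subset X^\st(b)$. For each $i$, there is a point $x\in U$ over $Q_i$, and it satisfies $J(x,I)=J_i$ for some $I$. Hence $b(J_i)<0$ for all four $i$, which contradicts \eqref{eq:relation}.
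\end{proof}

\end{document}
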